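\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
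\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[prop]{Convention}
\newtheorem{exa}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\title{On the K-moduli of complete intersections of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete intersections of $c\geq 2$ divisors of bidegree $(1,1)$ in $\P^{N-1}\times\P^{N-1}$. For $N\geq 32c^2$, we show that their K-semistability, K-polystability and K-stability agree with the corresponding GIT conditions on the defining bilinear forms, and that the GIT quotient is a connected component of the K-moduli space. In particular, for $c\geq 3$ every smooth member is K\"ahler--Einstein. We also show that the comparison fails when $N$ is even and $c=N-1$.
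\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS15, Tian15}. The same condition solves the moduli problem for Fano varieties: the K-semistable ones of fixed dimension and volume form an Artin stack with a projective good moduli space, the K-moduli space (see \cite{LXZ22, Xu25}).

The general theory does not say which varieties a given component parametrizes, and finding this out for natural families is one of the main open directions in the subject \cite{XZ26}. A single variety can be tested by the valuative criterion \cite{Fujita19, Li17}, by its equivariant form \cite{Zhuang21}, or by admissible flags \cite{AZ22}. For a whole component, one usually starts from a K-semistable member and classifies all possible K-semistable limits. This moduli continuity method goes back to \cite{MM93} and was developed in \cite{OSS16}.

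Most components described in this way consist of surfaces or threefolds. In arbitrary dimension, Spotti and Sun \cite{SS17} identified the K-moduli space of intersections of two quadrics with a GIT quotient. The analogous statement for cubic hypersurfaces was proved in dimensions $3$ and $4$ in \cite{LX19, Liu22}, and recently in all dimensions by Kong--Shen--Zhao--Zhao and Pan--Wu (see the account in \cite{LX26}). The K-stability of general complete intersections in projective space is studied in \cite{CDD26}. From dimension $3$ on, all of these varieties have Picard rank one.

In this paper, we determine the K-moduli of a series of families of Picard rank two with any number of equations. Let $\P=\P^{N-1}$, and let $\Gr=\Gr(c,\C^N\otimes\C^N)$ parametrize $c$-dimensional spaces $W$ of bilinear forms in $x_1,\dots,x_N$ and $y_1,\dots,y_N$. Write
\[
X_W\subset\P\times\P,\qquad n=2N-2-c,\qquad r=N-c,
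\]
where $X_W$ is the zero scheme of $W$. For general $W$ and $r>0$, it is a Fano manifold of dimension $n$. The group $G=(\PGL_N\times\PGL_N)\rtimes\Z/2$ of automorphisms of $\P\times\P$ acts on $\Gr$. GIT stability will refer to the action of $\SL_N\times\SL_N$ and the Pl\"ucker polarization.

These varieties are the linear sections of the Segre variety. They include the del Pezzo surface of degree $6$ and the Mori--Mukai families No.~2.12 and No.~2.32, and they encode determinantal representations of hypersurfaces of degree $N$ in $\P^{c-1}$. Section~\ref{sec:examples} gives some examples.

\begin{thm}\label{main}
Let $c\geq 2$ and $N\geq 32c^2$.
\begin{enumerate}
\item $X_W$ is a K-semistable (resp.\ K-polystable, K-stable) Fano variety of dimension $n$ if and only if $W$ is GIT semistable (resp.\ polystable, stable).
\item The stack $[\Gr^{\mathrm{ss}}/G]$ is isomorphic to a connected component of the K-moduli stack. Hence $\Gr^{\mathrm{ss}}/\!\!/G$ is a connected component of the K-moduli space.
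\end{enumerate}
\end{thm}

We do not expect the bound on $N$ to be optimal, and we do not treat factors of different dimensions. For $c\geq 3$ and $N$ in this range, we know of no earlier proof of K-stability even for the general member. Theorem~\ref{main} gives it for all smooth members.

\begin{cor}\label{smooth}
Let $c\geq 3$ and $N\geq 32c^2$. Every smooth complete intersection of $c$ divisors of bidegree $(1,1)$ in $\P\times\P$ is K-stable, and so admits a K\"ahler--Einstein metric.
\end{cor}

We prove Theorem~\ref{main} by the moduli continuity method. A first K-semistable member is given by diagonal forms. It has a large torus action, and we identify its $\beta$-invariants with those of a hyperplane arrangement on the quotient. This is a higher rank version of Mallory's reduction for blow-ups of $\P^1$-bundles \cite{Mallory24}; see also \cite{IS17}. We then take a K-polystable limit $Z$ and study the limits $L_1,L_2$ of the two hyperplane classes. The valuative criterion shows that short linear sections through a very general point of $Z$ are reduced and have the expected codimension. Together with the slope semistability of the tangent sheaf, this forces the sections of $L_1$ and $L_2$ to define a generically finite map. The Hilbert series then identifies $Z$.

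Slope semistability was applied to the limit of the hyperplane system by K.~Liu and H.~Xu \cite{LX26}, for cubic and quartic hypersurfaces. In Picard rank two there are further difficulties. The classes $L_1$ and $L_2$ need not be $\Q$-Cartier, and they could coincide, as the two rulings of a quadric surface do on a quadric cone. Also, the natural target for differentials of sections is the cotangent sheaf of the torsor of $(L_1,L_2)$, which is not known to be semistable. We deal with these points in Lemma~\ref{distinct} and Proposition~\ref{finite}.

Some lower bound on $N$ beyond the Fano condition $N>c$ is needed.

\begin{thm}\label{fail}
Let $N\geq 4$ be even and $c=N-1$. Then there is a GIT polystable $W\in\Gr$ such that $X_W$ is not an integral scheme of dimension $n$.
\end{thm}

\tableofcontents

\section{Preliminaries}

We work over $\C$. A Fano variety is a normal projective klt variety $X$ with $-K_X$ ample. We collect the results on K-stability and on slopes that we use.

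\begin{definition}[$\beta$-invariant, \cite{Fujita19, Li17, BJ20}]
Let $H$ be an ample $\Q$-Cartier divisor on a normal projective variety $X$ of dimension $n$, and let $E$ be a prime divisor over $X$. Set
\[
S(H;E)=\frac1{H^n}\int_0^\infty\vol(H-tE)\,dt .
\]
Equivalently, take a basis of $H^0(kH)$ compatible with $\ord_E$, average $\ord_E/k$ over it, and let $k\to\infty$ through divisible values. We extend $S(H;\cdot)$ and the log discrepancy $A_X$ homogeneously to all divisorial valuations, and by $0$ to the trivial valuation. If $-K_X$ is ample, we put $S_X(v)=S(-K_X;v)$ and $\beta_X(v)=A_X(v)-S_X(v)$.
\end{definition}

\begin{thm}[\cite{Fujita19, Li17, Zhuang21}]\label{valuative}
Let a torus $T$, possibly trivial, act on a Fano variety $X$. Then $X$ is K-semistable if and only if $\beta_X(v)\geq0$ for all $T$-invariant divisorial valuations $v$.
\end{thm}

\begin{thm}[K-moduli; see \cite{LXZ22, Xu25}]\label{kmoduli}
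K-semistability is open in $\Q$-Gorenstein families. The K-semistable Fano varieties of fixed dimension and volume form an Artin stack $\cM$ of finite type with a projective good moduli space. The closed points of $\cM$ are the K-polystable varieties, and the K-stable varieties are the K-polystable ones with finite automorphism group.
\end{thm}

\begin{definition}[slopes]
Let $Z$ be a normal projective variety of dimension $n$, with smooth locus $Z^\circ$ and an ample $\Q$-Cartier divisor $H$. For a torsion-free sheaf $\cF$ on an open subset of $Z^\circ$ whose complement in $Z$ has codimension at least two, we set
\[
\deg\cF=\frac{2\,c_1(\cF)\cdot H^{n-1}}{H^n},\qquad \mu(\cF)=\frac{\deg\cF}{\rk\cF}.
\]
The factor $2$ is a convenient normalization. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes. The $j$-th symmetric and exterior powers of $\cF$, modulo torsion, have $\mu_{\max}$ at most $j\mu_{\max}(\cF)$ (see \cite[Chapter 3]{HL10}).
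\end{definition}

A K-polystable Fano variety has a singular K\"ahler--Einstein metric (see \cite{LXZ22}), so the following applies.

\begin{thm}[{\cite[Theorem A]{DGP24}}]\label{tangent}
The tangent sheaf of a K-polystable Fano variety $Z$ is slope semistable with respect to $-K_Z$.
\end{thm}

\section{Complete Intersections of Bilinear Forms}\label{sec:geometry}

In this section $c\geq2$ and $N\geq 2c$. Let $H_1,H_2$ be the hyperplane classes of the two factors, let $H=H_1+H_2$, and let $R_W=\C[x,y]/(W)$.

Suppose that $X=X_W$ has dimension $n$. Then $-K_X=rH$, and $R_W$ is a complete intersection of dimension $n+2$. The loci $\{x=0\}$ and $\{y=0\}$ have codimension $r\geq2$ in its spectrum, so $(R_W)_{i,j}=H^0(X,iH_1+jH_2)$. The dimensions $h(i,j)$ of these spaces are given by
\[
\sum_{i,j} h(i,j)s^it^j=\frac{(1-st)^c}{(1-s)^N(1-t)^N}.
\]
For $i,j\geq0$, the function $h(i,j)$ is a symmetric polynomial. Its leading part is $V(i,j)/n!$, where $V(i,j)=(iH_1+jH_2)^n$.

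\begin{lemma}\label{volumes}
Let $\theta=\frac{2r}{n+2}=1-\frac{c}{n+2}$. Then
\[
r\int_0^1\frac{V(1-t,1)}{V(1,1)}\,dt\geq\theta,
\qquad
\frac{V(1+t,1-t)}{V(1,1)}\geq(1-t^2)^{n/2}\quad\text{for }0\leq t\leq 1.
\]
\end{lemma}

\begin{proof}
We have $V(i,j)/V(1,1)=\sum_l p_l\,i^lj^{n-l}$, where $p_l\geq0$, $\sum p_l=1$ and $p_l=p_{n-l}$. Thus $\sum lp_l=n/2$. The integral equals $\sum p_l/(l+1)$. Now apply Jensen's inequality to $l\mapsto 1/(l+1)$ and to $l\mapsto(1+t)^l(1-t)^{n-l}$.
\end{proof}

\begin{lemma}\label{rank}
If every nonzero form in $W$ has rank at least $c+1$, then $R_W$ is a normal domain of dimension $n+2$.
\end{lemma}

\begin{proof}
The differential of a bilinear form of rank $\rho$ vanishes on a linear space of codimension $2\rho$ in $\C^{2N}$. So the Jacobian matrix of $W$ drops rank on a set of dimension at most $(c-1)+2(N-c-1)=2N-c-3$. Every component of $\operatorname{Spec}R_W$ has dimension at least $2N-c$. Hence $R_W$ is a complete intersection that is regular in codimension two, and so it is normal. Its spectrum is a cone and is therefore connected.
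\end{proof}

We now produce a K-semistable member. The computation extends to a larger torus the comparison of $\beta$-invariants in \cite[Section 4]{Mallory24}, in which the average fixed part of the weight spaces becomes a boundary on the quotient.

\begin{prop}\label{diagonal}
Let $W$ be spanned by the forms $\sum_i\lambda_{ji}x_iy_i$ for $1\leq j\leq c$, where all $c\times c$ minors of $(\lambda_{ji})$ are nonzero. Then $X=X_W$ is a K-semistable Fano variety of dimension $n$.
\end{prop}

\begin{proof}
Every nonzero form in $W$ has rank at least $N-c+1$. By Lemma~\ref{rank}, $X$ is a normal Gorenstein variety of dimension $n$. Choose coordinates $z_1,\dots,z_r$ on the kernel of $(\lambda_{ji})$. Then
\[
R_W=\C[z,x,y]/(x_iy_i-\ell_i(z))_{1\leq i\leq N}=\bigoplus_{u\in\Z^N}x^{u^+}y^{u^-}\C[z],
\]
where $u^\pm$ are the positive and negative parts of $u$, and any $r$ of the linear forms $\ell_i$ are independent. So the hyperplanes $B_i=\{\ell_i=0\}$ in $Y=\P^{r-1}$ have simple normal crossings. The torus $T=\G_m^N$ acts with opposite weights on $x_i$ and $y_i$, and the displayed sum is the weight decomposition. The functions $z_j/z_1$ and $x_i/x_1$ identify $X$ birationally with $Y\times\G_m^{N-1}$.

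Let $v$ be a $T$-invariant divisorial valuation on $X$. Let $v'$ be its restriction to $\C(Y)$, which is trivial or divisorial, and put $b=\min_jv(z_j)$. Then $v(f)=v'(f)+db$ for a form $f\in\C[z]_d$.

We first compute $A_X(v)$. The dualizing module of $R_W$ is generated by $dz_1\wedge\dots\wedge dz_r\wedge\bigwedge_i d\log x_i$. Hence the form
\[
\bigwedge_{i=2}^r d\log(\ell_i/\ell_1)\wedge\bigwedge_{i=2}^N d\log(x_i/x_1)
\]
has divisor $-D$ on $X$, where $D=\{\ell_1\cdots\ell_r=0\}$. By invariance, $v$ is monomial in the $x_i/x_1$ and, if $v'$ is nontrivial, a local equation of the divisor that defines $v'$. Therefore $A_{X,D}(v)=A_{Y,B_1+\dots+B_r}(v')$, that is,
\[
A_X(v)=A_Y(v')+rb.
\]

Next, $H^0(X,kH)$ is the sum of the spaces $x^{u^+}y^{u^-}\C[z]_d$ with $\sum u_i=0$ and $d=k-\sum u_i^+$. Their dimensions are unchanged when we permute the $u_i$ or replace $u$ by $-u$. So the $2N$ numbers $u_i^\pm/k$ all have the same average $a_k$ over a weight basis, and $d/k$ has average $1-Na_k$. Let $a\in[0,1/N]$ be a limit point of the $a_k$. Since $v(x_i)+v(y_i)=v'(B_i)+b$, we get
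\[
S(H;v)=b+a\sum_iv'(B_i)+(1-Na)\,S(\cO_Y(1);v').
\]
It follows that
\[
\beta_X(v)=Na\Big(A_Y(v')-\frac rN\sum_iv'(B_i)\Big)+(1-Na)\,\beta_Y(v')\geq0,
\]
because $(Y,\sum B_i)$ is log canonical and $Y$ is K-semistable. In particular $A_X(v)\geq S_X(v)>0$ for the exceptional divisors of an equivariant log resolution, so $X$ is klt. We conclude by Theorem~\ref{valuative}.
\end{proof}

\section{Proof of Main Theorem}

In this section $c\geq2$ and $N\geq32c^2$. We put $\epsilon=(c-2)/n$, so that $(1-\epsilon)n=2r$. Note that
\begin{equation}\label{numbers}
n+2\geq64c^2-c,\qquad \theta>0.99,\qquad 0\leq\epsilon<0.01 .
\end{equation}

\subsection{K-polystable Limits}

\begin{convention}\label{family}
Let $\cO$ be the local ring of a point on a smooth curve, with uniformizer $\varpi$ and fraction field $K$. Let $\cX\to\operatorname{Spec}\cO$ be a $\Q$-Gorenstein family of Fano varieties. Assume that the generic fibre is a smooth complete intersection of $c$ divisors of bidegree $(1,1)$ in $(\P\times\P)_K$, and that the special fibre $Z$ is K-polystable.
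\end{convention}

Our aim is the following statement.

\begin{thm}\label{limit}
In the setting of Convention~\ref{family}, $Z\cong X_W$ for some $W\in\Gr$.
\end{thm}

\subsubsection{The Limit Ring}
Let $\cL_i$ be the closure in $\cX$ of a divisor in $|H_i|$. Since $Z$ is a principal prime divisor, $-K_\cX\sim r\cH$ with $\cH=\cL_1+\cL_2$. So $\cH$ is $\Q$-Cartier and ample, and we write $H=\cH|_Z$. The scheme $\cX$ is regular along $Z^\circ$, so $\cL_i$ restricts to a line bundle $L_i$ on $Z^\circ$. Intersection numbers with $\cH$ are constant in the family. Hence
\[
\deg L_1=\deg L_2=1,\qquad\mu(\Omega_{Z^\circ})=-(1-\epsilon),
\]
and $\Omega_{Z^\circ}$ is semistable by Theorem~\ref{tangent}.

Let $\cR=\bigoplus_{i,j\geq0}H^0(\cX,i\cL_1+j\cL_2)$ and $R=\cR/\varpi\cR$. A section that vanishes on $Z^\circ$ is divisible by $\varpi$, so $R_{i,j}\subset H^0(Z^\circ,L_1^i\otimes L_2^j)$. Thus $R$ is a bigraded domain with $\dim R_{i,j}=h(i,j)$. By Serre vanishing, $R_{k,k}=H^0(Z,kH)$ for sufficiently divisible $k$. We put $U_1=R_{1,0}$ and $U_2=R_{0,1}$. Both have dimension $N$.

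Call $z\in Z^\circ$ \emph{good} if it is not a base point of $U_1$ or $U_2$, and every prime divisor $\Gamma\ni z$ satisfies $h^0(\cO_Z(\Gamma))\geq2$. The class group of a Fano variety is finitely generated, so a very general point is good.

\subsubsection{Lower Bounds for the Expected Vanishing Order}
Let $t_1,\dots,t_n$ be regular parameters at a closed point $p\in Z^\circ$, and let $0\neq w\in\Z_{\geq0}^n$. Order the monomials $t^\alpha$ lexicographically by $(w\cdot\alpha,\alpha_n,\dots,\alpha_1)$. Trivialize $L_1$ and $L_2$ at $p$. For a nonzero section $s$, let $\nu(s)\in\Z^n_{\geq0}$ be the exponent of the smallest monomial in its expansion. Then $v_w=w\cdot\nu$ is the monomial valuation with weights $w$, and $A_Z(v_w)=\sum w_i$.

\begin{lemma}\label{monomial}
For each $i$ with $w_i>0$, let $s_i\in R$ be nonzero of bidegree $(d_i,0)$ or $(0,d_i)$, where $d_i>0$. Then
\[
S_Z(v_w)\geq\theta\sum_i w_i\,\frac{\nu_i(s_i)}{d_i}.
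\]
\end{lemma}

\begin{proof}
On a space of sections of dimension $m$, the valuation $\nu$ takes exactly $m$ values. Let $\Lambda_k$ be its set of values on $R_{k,k}$. Then
\[
S_Z(v_w)=r\sum_iw_i\lim_k\frac{1}{k\,h(k,k)}\sum_{\alpha\in\Lambda_k}\alpha_i .
\]
Suppose that $s_i$ has bidegree $(d_i,0)$; the other case is symmetric. The subspace $s_i^jR_{k-jd_i,k}$ provides $h(k-jd_i,k)$ elements $\alpha\in\Lambda_k$ with $\alpha_i\geq j\nu_i(s_i)$. Hence
\[
\sum_{\alpha\in\Lambda_k}\alpha_i\geq\nu_i(s_i)\sum_{1\leq j\leq k/d_i}h(k-jd_i,k).
\]
The claim follows from Lemma~\ref{volumes} as $k\to\infty$.
\end{proof}

\begin{lemma}\label{reduced}
Let $f_1,\dots,f_g\in U_1\cup U_2$ with $1\leq g\leq16c$. Their zero scheme in $Z^\circ$ is reduced at the generic point $\eta$ of any component of codimension $g$.
\end{lemma}

\begin{proof}
The lifts of $f_j$ to $\cR$ are Zariski dense in the corresponding graded piece of $\cR_K$. Since $g\leq r$, general linear forms of the given bidegrees form a regular sequence in $\cR_K$. So we can choose lifts $\tilde f_j$ with this property. Let $I\subset\cR_K$ be the ideal they generate. Then $\cR_K$ is a free graded module over $K[\tilde f_1,\dots,\tilde f_g]$, and counting exponents in a monomial basis gives
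\[
\sum_{l\geq1}\dim_K(I^l)_{k,k}=\sum_{j=1}^g\sum_{l\geq1}\dim_K(\tilde f_j^{\,l}\cR_K)_{k,k}=g\sum_{l=1}^kh(k-l,k).
\]
The elements $\varpi,\tilde f_1,\dots,\tilde f_g$ form a regular sequence in $\cO_{\cX,\eta}$. So $\varpi$ is a nonzerodivisor modulo every power of the ideal $(\tilde f_1,\dots,\tilde f_g)$ of this ring. Hence the saturated submodule $I^l\cap\cR_{k,k}$ reduces to a subspace of $R_{k,k}$ of dimension $\dim_K(I^l)_{k,k}$ whose germs at $\eta$ lie in $\mathfrak b^l$, where $\mathfrak b=(f_1,\dots,f_g)\subset\cO_{Z,\eta}$. By Lemma~\ref{volumes},
\[
S_Z(v)\geq g\theta\,v(\mathfrak b)
\]
for every divisorial valuation $v$ centred at $\eta$.

Suppose that $\mathfrak b$ is not the maximal ideal. Then $\mathfrak b\subset(t_1,\dots,t_{g-1},t_g^2)$ for suitable regular parameters at $\eta$. The monomial valuation with weights $(2,\dots,2,1)$ has $A_Z(v)=2g-1$ and $S_Z(v)\geq2g\theta$. By \eqref{numbers}, $2g(1-\theta)<1$. So $\beta_Z(v)<0$, a contradiction.
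\end{proof}

\subsubsection{Linear Sections}
We first show that the two limit classes remain distinct.

\begin{lemma}\label{distinct}
$L_1\not\cong L_2$.
\end{lemma}

\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(\cX,Z)$ is plt. By \cite{BCHM10}, there is a small projective birational morphism $\pi\colon\cX^+\to\cX$, possibly the identity, such that the strict transform $F$ of $\cL_1-\cL_2$ is $\Q$-Cartier and $\pi$-ample. The special fibre $Z^+$ is a prime Cartier divisor and $(\cX^+,Z^+)$ is plt. So $Z^+$ is normal and $K_{Z^+}=\pi^*K_Z$. Moreover $\cX^+$ is regular at the codimension one points of $Z^+$, so $F|_{Z^+}$ is an integral Weil divisor class.

Suppose that $L_1\cong L_2$. Then $F|_{Z^+}\sim-D$ for an integral divisor $D$ that is exceptional over $Z$. The negativity lemma gives $D\geq0$. On the generic fibre, $(H_1-H_2)^2\cdot H^{n-2}<0$ by the Hodge index theorem. The same number is $D^2\cdot(\pi^*H)^{n-2}$, so $D\neq0$. Let $E$ be a component of $D$. Then $A_Z(E)=1$.

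For divisible $k$ and $0\leq d\leq k$, restriction to $Z^+$ embeds $R_{k+d,k-d}$ in $H^0(Z^+,k\pi^*H-dD)$. Thus $\vol(H-tE)\geq V(1+t,1-t)$ for $0\leq t\leq1$. By Lemma~\ref{volumes},
\[
S_Z(E)\geq r\int_0^1(1-t^2)^{n/2}dt\geq r\int_0^{\sqrt{2/n}}\Big(1-\frac{nt^2}{2}\Big)dt=\frac{2r}{3}\sqrt{\frac2n}>1 .
\]
This contradicts K-semistability.
\end{proof}

The volume estimate in the next proof is a bigraded form of the one used for rulings in \cite[Chapter 2]{LX26}.

\begin{lemma}\label{common}
Nonzero sections $x\in U_1$ and $y\in U_2$ cannot vanish on a common prime divisor $\Gamma$ that passes through a good point.
\end{lemma}

\begin{proof}
Suppose that they do. By Lemma~\ref{distinct} and symmetry, we may assume that $L_1\sim\Gamma+D$ with $D$ effective and nonzero. Let $E$ be a component of $D$. Choose $a,b\in H^0(\cO_Z(\Gamma))$ such that $a$ defines $\Gamma$ and $b|_\Gamma\neq0$. The form $a\,db-b\,da$ gives a nonzero map $\cO(-2\Gamma)\to\Omega_{Z^\circ}$. By semistability, $\deg\Gamma\geq(1-\epsilon)/2$.

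Let $0\leq j\leq k$, both sufficiently divisible. The space $\sum_{i=0}^ja^ib^{j-i}R_{k-j,k}$ consists of sections of $kH-jD$. Filtering by the order along $\Gamma$ shows that its dimension is at least
\[
h(k-j,k)+j\dim\big(R_{k-j,k}|_\Gamma\big).
\]
Some $y_0\in U_2$ does not vanish on $\Gamma$, and $R_{k-j,k}$ contains $y_0^jH^0(Z,(k-j)H)$. Therefore
\[
\vol(H-tE)\geq V(1-t,1)+nt(1-t)^{n-1}(H^{n-1}\cdot\Gamma)\qquad\text{for }0\leq t\leq1.
\]
Integrating, and using Lemma~\ref{volumes} and \eqref{numbers}, we get
\[
S_Z(E)\geq\theta+\frac{r\deg\Gamma}{2(n+1)}\geq\theta\Big(1+\frac{1-\epsilon}{8}\Big)>1=A_Z(E),
\]
a contradiction.
\end{proof}

\begin{prop}\label{linear}
Let $z$ be a good point. Let $P_1\subset U_1$ and $P_2\subset U_2$ be spaces of sections vanishing at $z$, with $g=\dim P_1+\dim P_2\leq16c$. Then their zero scheme is reduced and has pure codimension $g$ near $z$.
\end{prop}

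\begin{proof}
If the codimension is $g$, the scheme is a local complete intersection near $z$, and it is reduced by Lemma~\ref{reduced}. So suppose that some component $\Gamma\ni z$ has codimension less than $g$, and take such an example with $g$ minimal. Clearly $g\geq2$. By Lemma~\ref{common} and symmetry, we may assume that $\dim P_1\geq2$.

Choose $x_0\in U_1$ and $y_0\in U_2$ that do not vanish at $z$. Dividing by them, we regard sections as functions. Let $P_1'\subset P_1$ be any hyperplane. By minimality, $P_1'\oplus P_2$ defines a reduced scheme of codimension $g-1$ near $z$. Thus $\Gamma$ has codimension $g-1$, and $P_1'\oplus P_2$ maps isomorphically to the conormal space of $\Gamma$ at a general point.

For general $p\in\Gamma$, the map from $P_1\oplus P_2$ to the conormal space at $p$ therefore has a one-dimensional kernel. Let $(x_p,y_p)$ span it. For each fixed hyperplane $P_1'$, we have $x_p\notin P_1'$ for general $p$. Since $\dim P_1\geq2$, the map $p\mapsto[x_p]$ is defined and nonconstant.

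Choose a basis $f_0,f_1,\dots,f_{g-1}$ of $P_1\oplus P_2$ consisting of a basis of $P_1$ followed by a basis of $P_2$. Near a general point of $\Gamma$, we can write $f_0=\sum_{i\geq1}\lambda_if_i$ with regular functions $\lambda_i$. By the previous paragraph, we may renumber so that $f_1\in P_1$ and $\lambda_1|_\Gamma$ is nonconstant. Fix a general $p\in\Gamma$, so that $d(\lambda_1|_\Gamma)\neq0$ at $p$. After subtracting a constant multiple of $f_1$ from $f_0$, we have $\lambda_1(p)=0$. The functions
\[
t_1=f_1,\qquad t_2=\lambda_1-f_1,\qquad t_i=f_{i-1}\quad\text{for }3\leq i\leq g
\]
extend to a regular system of parameters at $p$, and
\[
f_0\equiv t_1^2+t_1t_2\pmod{(t_3,\dots,t_g)}.
\]

Give $t_1,t_2$ weight $1$, give $t_3,\dots,t_g$ weight $2$, and give the other parameters weight $0$. The smallest monomial of $f_0$ is $t_1^2$. The function $f_0-f_1^2$ comes from $R_{2,0}$, and its smallest monomial is $t_1t_2$. Apply Lemma~\ref{monomial} with $s_1=f_0$, $s_2=f_0-f_1^2$, and $s_i=f_{i-1}$ for $3\leq i\leq g$. We get
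\[
S_Z(v_w)\geq\theta\Big(2+\frac12+2(g-2)\Big)=\theta\Big(2g-\frac32\Big),\qquad A_Z(v_w)=2g-2 .
\]
K-semistability now gives $n+2\leq c(4g-3)\leq64c^2-3c$, which contradicts \eqref{numbers}.
\end{proof}

Let $\hZ\to Z^\circ$ be the $\G_m^2$-torsor $\operatorname{Spec}_{Z^\circ}\bigoplus_{i,j\in\Z}L_1^i\otimes L_2^j$. It is smooth of dimension $n+2$, and the elements of $U=U_1\oplus U_2$ are regular functions on it.

\begin{cor}\label{flat}
Let $\hat z\in\hZ$ lie over a good point $z$, and let $P\subset U$ be any subspace with $\dim P\leq8c$. Then the map $\hZ\to P^\vee$ is flat at $\hat z$, and its fibre through $\hat z$ is reduced near $\hat z$. In particular, a basis of $P$ is algebraically independent.
\end{cor}

\begin{proof}
Choose $x_0,y_0$ as above. Then $P$ lies in a space $Q=\C x_0\oplus P_1\oplus\C y_0\oplus P_2$, where $P_i\subset U_i$ vanishes at $z$ and $\dim P_i\leq8c$. The functions $x_0,y_0$ trivialize the torsor near $z$. So the fibre of $\hZ\to Q^\vee$ through $\hat z$ is locally the zero scheme of $P_1\oplus P_2$. By Proposition~\ref{linear}, it is reduced of the expected codimension, and so the map is flat at $\hat z$. The composite to $P^\vee$ is then flat as well. Its fibre is reduced at $\hat z$, because a Noetherian local ring is reduced if its quotient by a regular sequence is reduced.
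\end{proof}

\subsubsection{The Slope Inequality}

\begin{prop}\label{finite}
The subalgebra of $R$ generated by $U$ has dimension $n+2$.
\end{prop}

\begin{proof}
The sheaf $\Omega_{\hZ}$ descends to a bundle $\hOm$ on $Z^\circ$, which fits into a sequence
\[
0\to\Omega_{Z^\circ}\to\hOm\to\cO_{Z^\circ}^{\oplus2}\to0 .
\]
Since $\Omega_{Z^\circ}$ is semistable, every subsheaf $\mathcal E\subset\hOm$ satisfies
\begin{equation}\label{subsheaf}
\deg\mathcal E\leq-(1-\epsilon)(\rk\mathcal E-2).
\end{equation}
Differentiating the functions in $U$ gives a map
\[
d\colon\cV=(U_1\otimes L_1^{-1})\oplus(U_2\otimes L_2^{-1})\longrightarrow\hOm .
\]
The bundle $\cV$ is semistable of rank $2N$ and slope $-1$. We must show that $d$ is generically surjective.

Put $\lambda=1-\frac1{2c+3}$. Let $\cF\subset\hOm$ be the term of the Harder--Narasimhan filtration, possibly zero, whose slopes are those greater than $-\lambda$. Let $\rho=\rk\cF$ and $\cQ=\hOm/\cF$. Then $\deg\cF\geq-\lambda\rho$ and $\mu_{\max}(\cQ)\leq-\lambda$. By \eqref{subsheaf}, we have $\rho(1-\lambda-\epsilon)\leq2$. Since $(2c+3)\epsilon\leq1/32$, this gives
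\[
\rho+1\leq\tfrac{64}{31}(2c+3)+1\leq8c.
\]
Remove a set of codimension at least two so that $\cQ$ is locally free. Exterior differentiation on $\hZ$ induces a linear map $\cF\to\bigwedge^2\cQ$. It is zero, because the target has $\mu_{\max}\leq-2\lambda$. So $\cF$ is the conormal bundle of an invariant foliation of codimension $\rho$ on $\hZ$. We will use only its local analytic leaves.

Filter $\cV$ by the order of vanishing along the leaves. Precisely, let $\cV^j$ be the kernel of the bundle map that sends $u\in U$, at a point $\hat z$, to the $(j-1)$-jet of $u-u(\hat z)$ on the leaf through $\hat z$. This map is equivariant, so it descends to $Z^\circ$. We have $\cV^1=\cV$ and
\[
\cV^1/\cV^2\cong(d\cV+\cF)/\cF,\qquad\cV^j/\cV^{j+1}\subset\operatorname{Sym}^j\cQ.
\]
The saturated subsheaves $\cV^j$ stabilize to a subsheaf $\cV^\infty$, of rank $g$ say. At a general point $\hat z$, its fibre is the space $P_{\hat z}\subset U$ of functions that are constant on the leaf through $\hat z$.

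We claim that $g\leq\rho$, and that $d\cV^\infty=\cF$ generically if $g=\rho$. Take $\hat z$ very general. If $g>\rho$, a subspace of $P_{\hat z}$ of dimension $\rho+1$ defines a map whose fibre contains a leaf of codimension $\rho$. This contradicts Corollary~\ref{flat}. If $g=\rho$, the same corollary shows that the leaf is locally a component of the fibre of $\hZ\to P_{\hat z}^\vee$, and that this fibre is reduced. The differentials of $P_{\hat z}$ then span the conormal space at general points of the leaf. This proves the claim.

Write $\rk(d\cV+\cF)=n+2-k$. Since $n+2=2N-c$, the sheaf $\cV^2/\cV^\infty$ has rank $c+k+\rho-g$. We have the bounds
\begin{align*}
\deg(\cV^1/\cV^2)&\leq-(1-\epsilon)(n-k)+\lambda\rho,\\
\deg(\cV^2/\cV^\infty)&\leq-2\lambda(c+k+\rho-g),\\
\deg\cV^\infty&\leq-g .
\end{align*}
They follow from \eqref{subsheaf}, from $\mu_{\max}(\operatorname{Sym}^j\cQ)\leq-j\lambda$, and from the semistability of $\cV$, respectively. The left sides add up to $-2N$, and $(1-\epsilon)n=2N-2c$. Adding and rearranging gives
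\[
(2\lambda-1+\epsilon)k+(2\lambda-1)(\rho-g)+(1-\lambda)\rho\leq2c(1-\lambda).
\]
Multiplying by $2c+3$, we get $(2c+1)(k+\rho-g)\leq2c$. As $k$ and $\rho-g$ are nonnegative integers, both vanish. By the claim, $\cF\subset d\cV$ generically. So $d\cV$ has rank $n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Choose bases of $U_1$ and $U_2$, and let $J$ be the kernel of the induced map $\C[x,y]\to R$. By Proposition~\ref{finite}, $J$ is a prime ideal of height $c$. Since $\dim R_{1,1}=N^2-c$, it contains a $c$-dimensional space $W$ of bilinear forms. A nonzero form of rank at most $c$ in $W$ would be an algebraic relation among at most $2c$ linearly independent elements of $U$. Corollary~\ref{flat} rules this out. By Lemma~\ref{rank}, the ideal $(W)$ is prime of height $c$, so $J=(W)$. Thus $R_W\subset R$. The two rings have the same Hilbert series, so they are equal, and $Z=\Proj\bigoplus_kR_{k,k}\cong X_W$.
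\end{proof}

\subsection{Comparison with GIT}
Let $\cM$ be the K-moduli stack in dimension $n$ and volume $r^nV(1,1)$. Let $\cU\subset\Gr$ be the set of $W$ such that $X_W$ is a K-semistable Fano variety of dimension $n$. It is $G$-invariant. It is open by Theorem~\ref{kmoduli}, and nonempty by Proposition~\ref{diagonal}.

\begin{prop}\label{component}
The map $[\cU/G]\to\cM$ is an isomorphism onto a connected component.
\end{prop}

\begin{proof}
Let $X=X_W$ with $W\in\cU$. By the Grothendieck--Lefschetz theorem \cite[Expos\'e XII]{SGA2}, $\operatorname{Pic}X=\Z H_1\oplus\Z H_2$. The classes $H_i$ are nef and not big, so they span the nef cone. Hence the unordered pair $\{H_1,H_2\}$ is intrinsic to $X$. By Kawamata--Viehweg vanishing, the line bundles $\cO_X$, $H_1$, $H_2$ and $H$ have no higher cohomology.

Let $\cY\to S$ be a family in $\cM$ with fibre $X$ at $s$. \'Etale locally near $s$, the bundles $H_i$ extend, uniquely up to line bundles from $S$, and their sections extend. This embeds $\cY$ in $\P\times\P\times S$. The bilinear forms that vanish on $\cY$ form a subbundle of rank $c$. They define a subscheme that contains the flat family $\cY$ and has the same fibre at $s$, so it equals $\cY$ near that fibre. The possible embeddings form a $G$-torsor. Thus the map is an open immersion.

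Let $Z'$ be a point in the closure of the image. It specializes to a K-polystable point $Z$, which is also in the closure. Smooth members are dense in $\cU$. So, after a finite base change, $Z$ is the special fibre of a family as in Convention~\ref{family}. By Theorem~\ref{limit}, $Z$ lies in the image. By openness, so does $Z'$. The image is therefore open, closed and irreducible.
\end{proof}

\begin{prop}\label{git}
$\cU=\Gr^{\mathrm{ss}}$.
\end{prop}

\begin{proof}
Let $G_0=\SL_N\times\SL_N$. By Proposition~\ref{component} and Theorem~\ref{kmoduli}, $\cU$ has a projective good quotient by $G$. Hence it has a good quotient $q\colon\cU\to M$ by $G_0$, where $M$ is finite over the first quotient and so is projective.

The group $G_0$ has no dense orbit on $\Gr$. For $c\geq3$ this follows from $\dim\Gr=c(N^2-c)>\dim G_0$. For $c=2$, the cross-ratios of the roots of the determinant on $\P(W)$ vary. So there is a nonconstant invariant rational function on $\Gr$. Since $G_0$ is connected and has no nontrivial characters, this function is a ratio of invariant sections of some $\cO(d)$.

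Suppose that $\Gr\setminus\cU$ contains a prime divisor. It is the zero set of an invariant section $s$. By the previous paragraph, $\{s\neq0\}\supset\cU$ carries a nonconstant invariant regular function. This is impossible, as $M$ is projective. Hence $\Gr\setminus\cU$ has codimension at least two.

Let $A$ be ample on $M$. Then $q^*A\cong\cO(d)|_\cU$ as $G_0$-linearized bundles, for some $d$. By Hartogs extension,
\[
H^0(M,A^k)=H^0(\Gr,\cO(kd))^{G_0}.
\]
We have $d>0$, since otherwise $M$ would be a point and $\cU$ would be affine. For $k>0$ and a section $s$ in this space, the set $\cU_s=q^{-1}(M_s)$ is affine. Its complement in the smooth affine variety $\Gr_s$ has codimension at least two, so $\cU_s=\Gr_s$. The sets $\cU_s$ cover $\cU$, and the sets $\Gr_s$ cover $\Gr^{\mathrm{ss}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{component} and~\ref{git} give (2) and the semistable case of (1). An isomorphism of stacks preserves closed points and stabilizers. The polystable and stable cases therefore follow from Theorem~\ref{kmoduli}.
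\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
A basis of $W$ gives a tensor of format $c\times N\times N$. Its hyperdeterminant is a nonzero invariant, which vanishes exactly when all partial derivatives of the trilinear form have a common zero in $\P^{c-1}\times\P\times\P$ \cite[Chapter 14]{GKZ94}. So the smooth complete intersections form the nonvanishing locus of an invariant section on $\Gr$. If all stabilizers on this locus are finite, then all its orbits are closed, and its points are GIT stable.

The condition on partial derivatives is symmetric in the three factors. So if $X_W$ is smooth of dimension $n$, then
\[
Y=\{(B,x)\in\P(W)\times\P: B(x,\cdot)=0\}
\]
is a smooth connected complete intersection of dimension $c-2\geq1$. Its canonical bundle $\cO_Y(N-c,0)$ is nef and big, since $\cO_Y(1,0)^{c-2}=N$. The identity component of the stabilizer of $W$ therefore acts trivially on $Y$. The Koszul resolution gives $H^0(\mathcal I_Y(0,1))=0$, because $\cO_\P(1-j)$ has no cohomology for $2\leq j\leq N$. So the image of $Y$ in $\P$ is irreducible and spans $\P$, and the identity component acts trivially on this factor. The same argument applies to the other factor. Thus $W$ is GIT stable, and Theorem~\ref{main} applies.
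\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}
Pencils and binary forms: Let $c=2$ and $N\geq128$. By the Kronecker normal form, a general pencil is diagonal, and is determined by the roots of its determinant. So the component in Theorem~\ref{main} has dimension $N-3$, and it compactifies the moduli space of $N$ unordered points on $\P^1$. A diagonal pencil is preserved by a torus of positive dimension. No member of this component is K-stable, and so the hypothesis $c\geq3$ in Corollary~\ref{smooth} is needed.
\end{exa}

\begin{exa}
Nets and Jacobians of plane curves: Let $c=3$ and $N\geq288$. Suppose that the determinant defines a smooth plane curve $C\subset\P(W)$, of genus $g$. Then $X_W$ is smooth, and hence K-stable. By \cite[Proposition 3.1]{Beauville00}, the determinantal representations of $C$ correspond to the line bundles $L$ of degree $g-1$ with $h^0(L)=0$, and transposition sends $L$ to $\omega_C\otimes L^{-1}$. The component in Theorem~\ref{main} is thus a normal projective variety of dimension $N^2-7$ that compactifies the moduli space of such pairs $(C,L)$ modulo this involution.
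\end{exa}

\begin{exa}
Singular K\"ahler--Einstein varieties: Let $c\geq 2$ and $N\geq32c^2$. Let $A_1,\dots,A_c$ be unitary $N\times N$ matrices with $\operatorname{tr}(A_iA_j^*)=0$ for $i\neq j$, and let $W$ be the span of the associated bilinear forms. The sums $\sum A_jA_j^*$ and $\sum A_j^*A_j$ are scalar, so $W$ is a zero of the moment map. By the Kempf--Ness theorem \cite{KN79}, it is GIT polystable. Theorem~\ref{main} shows that $X_W$ is klt and K-polystable. For instance, one can take permutation matrices with disjoint supports.
\end{exa}

\section{Complete Intersections of Bilinear Forms of Index One}

In this section, we drop the bound on $N$. The construction of the last example then shows that GIT polystable points can define schemes that are not Fano varieties.

\begin{thm}[Theorem~\ref{fail}]
Let $N\geq4$ be even and $c=N-1$. Then there is a GIT polystable $W\in\Gr$ such that $X_W$ is not an integral scheme of dimension $n$.
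\end{thm}

\begin{proof}
Partition the edges of the complete graph on $N$ vertices into $N-1$ perfect matchings. To each matching, attach the skew-symmetric form $\sum(x_iy_j-x_jy_i)$, summed over its edges $\{i<j\}$. The matrices of these forms are unitary and pairwise orthogonal. Their span $W$ is therefore GIT polystable by the Kempf--Ness theorem.

The scheme $X_W$ contains the diagonal $\Delta\subset\P\times\P$, which has dimension $N-1=n$. If $X_W$ were integral of dimension $n$, it would equal $\Delta$. But $H_1^{n-1}H_2\cdot\Delta=1$, whereas $H_1^{n-1}H_2\cdot(H_1+H_2)^c=c>1$.
\end{proof}

\begin{exa}
The Fano family No.~2.12: For $N=4$ and $c=3$, a general $X_W$ is the blow-up of $\P^3$ along a sextic curve of genus $3$, and it is K-stable \cite{ACC23}. By Theorem~\ref{fail}, the conclusion of Theorem~\ref{main}(1) is false for this family.
\end{exa}

\end{document}
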